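# Fully dynamic data structure for modular decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized data structure that represents the modular decomposition of an arbitrary $n$-vertex graph under edge insertions and deletions. It reports sizes, types, ancestors and lowest common ancestors of nodes of the decomposition tree, and it tells whether the graph is prime and whether it is a cograph. With high probability all answers are correct and the amortized time per operation is $(\log n)^{O(1)}$. Earlier fully dynamic algorithms for modular decomposition require the graph to stay in a restricted class, and already for permutation graphs they take $O(n)$ time per update.

## 1 Introduction

Many graph algorithms begin by decomposing their input, so it is natural to ask which decompositions can be kept up to date while the graph changes. Connected and biconnected components can be maintained in polylogarithmic amortized time per edge update [13]. Less is known about decompositions suited to dense graphs, and the results typically come with a promise. For instance, rank decompositions can be maintained in subpolynomial time as long as the rankwidth stays bounded [18].

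The oldest decomposition of this kind is the *modular decomposition* of Gallai [10]. A *module* is a set of vertices that all have the same neighbors outside the set. The modules that overlap no other module are called *strong*. They form a tree whose inner nodes are of *parallel*, *series* or *prime* type, and this tree encodes all modules of the graph. It underlies transitive orientation, the recognition of many graph classes, and many parameterized algorithms; see the survey of Habib and Paul [11]. It can be computed in linear time [3, 20].

Its dynamic maintenance has been studied since the work of Muller and Spinrad [21], who handle the insertion of a vertex in $O(n)$ time. Fully dynamic algorithms have been found one graph class at a time. Constant time per edge update is known for cographs (Shamir and Sharan [24]), directed cographs [5] and $P_4$-sparse graphs [22]. Time $O(n)$ is known for permutation graphs (Crespelle and Paul [6]) and interval graphs [4]. All these algorithms reject an update that takes the graph out of the class. For general graphs we know of no algorithm with sublinear update time, even for maintaining whether the graph is *prime*, that is, whether it has only trivial modules.

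One obstacle is that the tree is unstable. Take vertices $1,\dots,n$ and join every even vertex to all smaller ones. Each set $\{1,\dots,i\}$ is a strong module, and toggling the pair $\{1,n\}$ destroys all those with $1<i<n$. A fast data structure must therefore represent the tree implicitly.

**Our contribution.** We show that polylogarithmic update time is possible on all graphs. For a vertex $u$ and $r\in[n]$, let $\mathrm{anc}(u,r)$ be the smallest strong module that contains $u$ and has at least $r$ vertices. Every node of the tree has this form.

**Theorem 1.1.** *For every constant $d$ there is a randomized data structure that maintains a graph $G$ on the vertex set $[n]$, initially edgeless, under edge insertions and deletions, and answers the following queries:*

- $\mathtt{node}(u,r)$: *the size and the type of $\mathrm{anc}(u,r)$;*
- $\mathtt{contains}(u,r,w)$: *whether $w\in\mathrm{anc}(u,r)$;*
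- $\mathtt{list}(u,r)$: *the vertices of $\mathrm{anc}(u,r)$ in increasing order;*
- $\mathtt{lca}(u,w)$: *the size of the smallest strong module containing $u$ and $w$;*
- $\mathtt{isPrime}()$ *and* $\mathtt{isCograph}()$.

*For a sequence of at most $n^d$ operations, the following holds with probability at least $1-n^{-d}$. All answers are correct, and for every $T$, the initialization and the first $T$ operations take total time $(n+T+S)\cdot(\log n)^{O(1)}$, where $S$ is the total length of the returned lists. The operations may depend on earlier answers.*

These queries allow moving through the tree. The parent of a node $M\ni u$ is $\mathrm{anc}(u,|M|+1)$, and the child of $M$ containing $u$ is found by binary search on $r$. Some logarithmic factor is unavoidable. If one vertex is kept isolated, then two distinct vertices $u,w$ are connected exactly when $\mathtt{lca}(u,w)<n$, so the lower bound of Pătraşcu and Demaine [23] applies.

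**Overview.** Our starting point is the method by which Majewski, Pilipczuk and Zych-Pawlewicz [19] access edges across a partition in their data structure for Split Completion. Each vertex stores the sum of the identifiers of its neighbors. If its own part is nearly complete or nearly edgeless, and the exceptional pairs are listed, then the contribution of that part can be subtracted. What remains describes the neighbors in the other part. Random vertex subsets of geometrically decreasing density take care of unknown sizes. In [19] there are two parts, and they exist because the graph is close to a split graph.

We observe that every graph has a partition of this kind at every scale $s$. Sample vertices at rate about $1/s$, and group all vertices by their neighbors in the sample. A module of size about $s$ is likely to stay inside one class. Moreover, each class has maximum degree $\widetilde O(s)$ in the graph or in its complement. A vertex changes its class with probability $O(1/s)$ per update, so we can afford to list the exceptional pairs. The rest of each neighborhood is compressed to a single sum. In Section 3 this reduces the problem to finding modules of size about $s$ in a labeled graph of maximum degree $\Delta=\widetilde O(s)$.

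In that graph we sample *pivots* at rate about $1/\Delta$ and maintain the modules containing each pivot $v$. As in static algorithms [7, 8], these modules are assembled from co-components of the neighborhood of $v$ and components of its non-neighborhood. In Section 4 we encode them as the zeros of a nonnegative array, built from the Gale–Ryser inequalities [9] and two counting terms. A typical update adds constants to a few intervals of this array. This is how one update can cheaply create or destroy many modules.

We cannot afford to maintain the components of the non-neighborhood separately for each pivot. In Section 5 we delete the neighborhoods of all pivots at once and share a single connectivity data structure. A fixed module is unaffected by the other pivots with probability $1/(\log n)^{O(1)}$. In Section 6 we combine independent repetitions and discard the modules that are not strong.

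Several ingredients have earlier uses. Sums of identifiers appear in connectivity algorithms [1, 16], and neighborhood fingerprints in distributed cograph recognition [17]. Grouping by sampled coordinates is the locality-sensitive hashing of Indyk and Motwani [15]. Structure is read off from equalities in degree sequences by Hammer and Simeone [12] and Tyshkevich [25], and dynamically by Ibarra [14].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, use $\triangle$ for symmetric difference, and let $\widetilde O(\cdot)$ hide factors polylogarithmic in $n$. Throughout, $V=[n]$ with $n\ge4$, and $\ell=\lceil\gamma\log n\rceil$ for a sufficiently large constant $\gamma$ depending on $d$.

**Graphs.** Graphs are simple and undirected. Open and closed neighborhoods are denoted by $N(\cdot)$ and $N[\cdot]$. We put $G^+=G$ and write $G^-$ for the complement of $G$. A *co-component* is a component of the complement.

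**Modules.** A nonempty set $M\subseteq V$ is a *module* of $G$ if every vertex outside $M$ is adjacent to all or none of $M$. The graph is *prime* if its only modules are $V$ and the singletons. Two sets *overlap* if they intersect and neither contains the other. A module is *strong* if it overlaps no module.

A module $M$ with $|M|\ge2$ is of *parallel* type if $G[M]$ is disconnected, of *series* type if $G^-[M]$ is disconnected, and of *prime* type otherwise. In the first two cases $M$ is *degenerate*, and its *pieces* are the components, respectively the co-components, of $G[M]$. Complementing $G$ preserves modules and pieces, and swaps the two degenerate types.

**Fact 2.1** ([10], see [11]). *The strong modules form a tree under inclusion, with root $V$ and the singletons as leaves. The children of a degenerate strong module are its pieces. Every module that is not strong is a union of at least two children of a degenerate strong module.*

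Hence a module that is not strong has the type of the smallest strong module containing it, and its pieces are children of that module. Also, a degenerate node never has the type of its parent. A *cograph* is a graph with no induced four-vertex path $P_4$. Note that the complement of $P_4$ is again $P_4$.

**Fact 2.2** ([2]). *A graph is a cograph if and only if none of its strong modules is of prime type.*

In a *labeled graph* every vertex $u$ has a label $\lambda(u)$ of $O(\log n)$ bits. A module is *uniform* if all its vertices have the same label. It is *solid* if it is uniform and overlaps no uniform module. A *change* of a labeled graph inserts an edge, deletes an edge, or replaces a label.

**Computation model and basic data structures.** We use a word RAM with words of $O(\log n)$ bits. Sets and dictionaries are balanced search trees. A *table* is an integer array kept in a segment tree. In time $\widetilde O(1)$ one can read or write an entry, add a constant to an interval, or find the minimum or maximum on an interval. In a nonnegative table one can therefore also find the nearest zero on either side of a given index.

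**Fact 2.3** ([13]). *A spanning forest of an initially edgeless graph on $k$ vertices can be maintained deterministically under edge insertions and deletions in amortized time $O(\log^2k)$ per update. Each update changes $O(1)$ edges of the forest.*

We keep the forest in Euler tour trees and call the result a *component structure*. It finds the component of a vertex in time $\widetilde O(1)$ and lists a component $K$ in time $\widetilde O(|K|)$. For each component it stores the size and, for a constant number of vertex attributes, the minimum and maximum with their multiplicities. Updating an edge or an attribute replaces $O(1)$ of these records.

## 3 Listing (non-)edges among similar vertices

We begin with the reduction to graphs whose maximum degree is comparable to the size of the sought modules.

**Lemma 3.1.** *Let $s\in[n]$ and $\Delta=36s\ell$. There is a randomized data structure $\mathsf{Sparse}[n,s]$ that runs on $G$ and maintains, by a sequence of changes, an initially edgeless labeled graph $H$ on $V$. Every label includes a sign $\sigma\in\{+,-\}$. For each fixed sequence of at most $n^d$ updates there is an event of probability $O(n^{d+3}2^{-\ell})$, called a* fault, *such that the following hold.*

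1. *If there is no fault, then $H$ always has maximum degree at most $\Delta$. Moreover, after each update of $G$, every uniform module $M$ of $H$ with sign $\sigma$ is a module of $G$ and satisfies $H[M]=G^\sigma[M]$.*
2. *Fix a moment and a module $M$ of $G$ with $|M|<2s$. With probability at least $1/3$, there is no fault and $M$ is a uniform module of $H$.*
3. *The time for the initialization and the first $T$ updates, counted as zero in case of a fault, has expectation $\widetilde O(n+T)$. The same bound holds for the number of changes of $H$.*

*Proof.* Give every vertex an independent uniformly random identifier in $\mathbb Z/2^\ell\mathbb Z$, and let $\mathtt{sum}(X)$ be the sum of the identifiers in $X\subseteq V$. Two fixed distinct sets have equal sums with probability $2^{-\ell}$. Put every vertex into a set $Y$ independently with probability $1/(4s)$. Two vertices are in the same *class* if they have the same neighbors in $Y$. Let $C(u)$ be the class of $u$.

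Every class $C$ has a sign $\sigma$, and we keep the invariant that at most $2/3$ of the pairs in $C$ are edges of $G^\sigma$. The graph $H$ is the disjoint union of the graphs $G^\sigma[C]$. The label of $u\in C$ is
$$\lambda(u)=\bigl(\sigma,\ \mathtt{sum}(N_{G^\sigma}(u))-\mathtt{sum}(N_H(u))\bigr)=\bigl(\sigma,\ \mathtt{sum}(N_{G^\sigma}(u)\setminus C)\bigr).$$

The data structure stores:

- the adjacency lists of $G$ and $H$;
- $\mathtt{sum}(V)$ and, for every $u$, the values $\mathtt{sum}(N_G(u)\cap Y)$ and $\mathtt{sum}(N_H(u))$;
- the nonzero values $\mathtt{sum}(N_G(u)\cap I)$, for all $u$ and all intervals $I$ of a fixed balanced binary subdivision of $[n]$;
- the classes, indexed by $\mathtt{sum}(N_G(u)\cap Y)$, with their signs, sizes and numbers of edges.

Any label can be computed from these values in time $\widetilde O(1)$.

Let $D=4s\ell$. A fault occurs if at some moment one of the following holds for some vertices $u,w$.

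- They are in the same class and $|N_G(u)\triangle N_G(w)|>D$.
- The sets $N_G(u)\cap J$ and $N_G(w)\cap J$ are distinct and have equal sums, where $J$ is $Y$ or one of the intervals.
- For some $\sigma$, the sets $N_{G^\sigma}(u)\setminus C(u)$ and $N_{G^\sigma}(w)\setminus C(w)$ are distinct and have equal sums.

The first event has probability at most $(1-1/(4s))^D\le e^{-\ell}$. The sets in the other events do not depend on the identifiers. A union bound gives the stated probability. Assume from now on that there is no fault.

**Claim 3.2.** *Under the invariant, $H$ has maximum degree at most $9D=\Delta$.*

*Proof of the claim.* Let $u\in C$ have $\alpha$ neighbors and $\beta$ non-neighbors in $G[C]$. Take one such neighbor $a$ and one such non-neighbor $b$. If $ab\in E(G)$, then $b\in N_G(a)\triangle N_G(u)$. Otherwise $a\in N_G(b)\triangle N_G(u)$. Counting pairs gives $\alpha\beta\le(\alpha+\beta)D$, so $\min(\alpha,\beta)\le2D$.

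Degrees in $G[C]$ differ by at most $D$. Hence $H[C]$ or its complement has maximum degree at most $3D$. In the second case, the complement contains at least a third of all pairs, so $(|C|-1)/3\le3D$. $\lhd$

Let $M$ be a uniform module of $H$ with sign $\sigma$. The set $L=N_{G^\sigma}(u)\setminus N_H(u)$ is the same for all $u\in M$. Since no vertex is its own neighbor, $L$ is disjoint from $M$. As $N_{G^\sigma}(u)=N_H(u)\cup L$ for $u\in M$, the set $M$ is a module of $G^\sigma$ and $H[M]=G^\sigma[M]$.

Conversely, a module $M$ of $G$ with $|M|<2s$ avoids $Y$ with probability at least $1/2$. It then lies in one class, so it is a uniform module of $H$. Subtracting the probability of a fault gives the second assertion.

**Initialization.** There is one class, with sign $+$, and $H$ is edgeless. This takes time $\widetilde O(n)$.

**Update.** Suppose the pair $xy$ is toggled. An endpoint *moves* if the other endpoint belongs to $Y$. We proceed as follows.

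1. Remove each moving endpoint from its class and delete its edges from $H$.
2. Update $G$ and its sums. If neither endpoint moves and they are in the same class, toggle $xy$ in $H$.
3. Insert each moving endpoint $u$ into its new class $C$. If $C$ was empty, give it sign $+$. Otherwise pick another vertex $w\in C$ and list $N_G(u)\triangle N_G(w)$ by descending into the intervals on which the sums of $u$ and $w$ differ. This takes time $\widetilde O(D)$. Every new neighbor of $u$ in $H$ lies in this list or in $N_H[w]$, so we test these $O(\Delta)$ vertices.
4. If an affected class violates the invariant, reverse its sign and complement $H$ on it.
5. Recompute the labels of $x$, $y$ and the endpoints of all modified edges of $H$.

We report only the net changes of $H$, with deletions first. Thus every intermediate graph also has maximum degree at most $\Delta$.

Steps 1–3 take time $\widetilde O(1)$ unless an endpoint moves. This has probability at most $1/(2s)$, and then they take time $\widetilde O(\Delta)$. Their expected cost is therefore $\widetilde O(1)$. Complementing a class with $h$ edges modifies fewer than $3h/2$ pairs and decreases $|E(H)|$ by more than $h/2$. So the total number of pairs modified in step 4 is at most three times the number of edges inserted in the other steps. Step 5 adds $\widetilde O(1)$ time per update and per modified edge. ∎

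## 4 Localizing the modules around a pivot

In this section and the next, $H$ is a dynamic labeled graph of maximum degree at most $\Delta=\widetilde O(n)$, initially edgeless. Modules and their types refer to $H$.

A *chain* is a family of uniform modules of size at least two, linearly ordered by inclusion, with the following property:

$(*)$ if $P'\subsetneq P$ are members and $P$ is degenerate, then $P'$ lies within one piece of $P$.

A chain is *searchable* if, given $u$ and $r$, one can find in time $\widetilde O(1)$ its smallest member $P$ with $u\in P$ and $|P|\ge r$, or learn that there is none. Finding $P$ means obtaining its size and type, and being able to test membership in time $\widetilde O(1)$ and to list $P$ in time $\widetilde O(|P|)$.

Fix a vertex $v$, called the *pivot*, and put $A=N_H(v)$ and $B=V\setminus N_H[v]$. The *key* of a vertex is its degree across this partition:
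$$\kappa(a)=|N_H(a)\cap B|\quad(a\in A),\qquad \kappa(b)=|N_H(b)\cap A|\quad(b\in B).$$
The *$A$-blocks* are the co-components of $H[A]$, and the *$B$-blocks* are the components of $H[B]$. For a block $K$, let $\mathrm{lo}(K)$ and $\mathrm{hi}(K)$ be its smallest and largest key, and let $\mathrm{mid}(K)$ be their mean. Let $\mathrm{cnt}(K)$ be the number of its vertices with key $\mathrm{lo}(K)$. The block is *flat* if $\mathrm{lo}(K)=\mathrm{hi}(K)$. Its *record* consists of these numbers, its size, its smallest vertex, and its smallest and largest label.

The next data structure does not compute $B$-blocks. Its user supplies the records of some of them, called the *known* blocks. The user also lists known blocks and finds the known block of a vertex on request, as a component structure would.

**Lemma 4.1.** *There is a deterministic data structure $\mathsf{Pivot}[v]$ that maintains the keys, a searchable chain $\mathcal C_v$ and a bit $\mathtt{path}_v$ such that the following hold.*

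1. *The chain contains every solid module $M\ni v$ with $2\le|M|\le\Delta$ for which $M\cap B$ is a union of known blocks.*
2. *If the chain has a member of prime type, then $\mathtt{path}_v$ is set. If $\mathtt{path}_v$ is set, then some uniform module contains an induced $P_4$.*

*The initialization takes time $\widetilde O(\Delta)$. The amortized update times are:*

- *$\widetilde O(\Delta)$ for an edge incident to $v$;*
- *$\widetilde O(1)$ for any other edge with an endpoint in $A$, for a label in $N_H[v]$, and for adding or removing the record of a known block.*

*Other changes of $H$ need to be reported only through their effect on the records of known blocks.*

*Proof.* We first describe the modules containing $v$ numerically, and then show how to maintain this description.

For $X\subseteq A$ and $Q\subseteq B$, the set $\{v\}\cup(A\setminus X)\cup Q$ is a module if and only if

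- **(M1)** $X$ is a union of $A$-blocks and $Q$ is a union of $B$-blocks;
- **(M2)** every vertex of $Q$ is adjacent to all of $X$;
- **(M3)** there is no edge between $A\setminus X$ and $B\setminus Q$.

Call $X\subseteq A$ a *top set* if no key in $A\setminus X$ exceeds a key in $X$. For $0\le t\le\Delta$, let $\mathrm{top}(t)$ be the sum of the $\min(t,|A|)$ largest keys in $A$, and define
$$f(t)=\sum_{b\in B}\min(\kappa(b),t)-\mathrm{top}(t).$$
If $X$ is a top set of size $t$, then $\mathrm{top}(t)=\sum_{b\in B}|N_H(b)\cap X|$. Hence $f(t)\ge0$, with equality if and only if every $b\in B$ satisfies
$$\kappa(b)\ge t\ \Rightarrow\ X\subseteq N_H(b),\qquad\qquad \kappa(b)\le t\ \Rightarrow\ N_H(b)\cap A\subseteq X.\tag{1}$$

Two further counts take care of (M1). Let $g(t)$ be the number of vertices $b\in B$ with $\kappa(b)>t$ that do not lie in a known block $K$ with $\mathrm{lo}(K)\ge t$. For $0\le j\le\Delta$, let $c(j)$ be the number of $A$-blocks $K$ with $\mathrm{lo}(K)<j<\mathrm{hi}(K)$.

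Writing $K_a$ for the block of $a\in A$, define for $0\le j\le\Delta$
$$X_{2j}=\{a:\kappa(a)>j\ \text{ or }\ \kappa(a)=j=\mathrm{lo}(K_a)\},$$
$$X_{2j+1}=\{a:\kappa(a)>j\ \text{ or }\ \kappa(a)=j=\mathrm{lo}(K_a)<\mathrm{hi}(K_a)\}.$$
These are top sets, and $A=X_0\supseteq X_1\supseteq\dots\supseteq X_{2\Delta+1}=\emptyset$. If $c(j)=0$, then $X_{2j}$ is the union of the $A$-blocks with $\mathrm{mid}\ge j$, and $X_{2j+1}$ is the union of those with $\mathrm{mid}>j$. In that case the $A$-blocks with $\mathrm{mid}=j$ are flat.

Put $t_i=|X_i|$ and
$$e(i)=c(\lfloor i/2\rfloor)+f(t_i)+g(t_i).$$
All three terms are nonnegative. Call $i$ *valid* if $e(i)=0$. For a valid $i$ define two *candidates*, where $K$ ranges over the known blocks:
$$P_i^-=\{v\}\cup(A\setminus X_i)\cup\bigcup_{\mathrm{mid}(K)>t_i}K,\qquad P_i^+=P_i^-\cup\bigcup_{\mathrm{mid}(K)=t_i}K.$$
Index $0$ is valid and $P_0^-=\{v\}$. Valid indices with equal $t_i$ give the same candidates, and $t_i>t_{i'}$ implies $P_i^+\subseteq P_{i'}^-$. So the candidates are linearly ordered by inclusion.

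For a degenerate module containing $v$, call the piece containing $v$ its *core*, and call the other pieces *loose*.

**Claim 4.2.** *Every candidate is a module. Moreover:*

1. *$H[P_i^-]$ is connected. Its co-components that avoid $v$ are the $A$-blocks in $P_i^-$ with $\mathrm{mid}=|P_i^-\cap B|$.*
2. *If $P_i^+\ne P_i^-$, then $P_i^+$ is parallel, its core is $P_i^-$, and its loose pieces are the known blocks with $\mathrm{mid}=t_i$.*
3. *The core of a degenerate candidate contains all smaller candidates.*

*Proof of the claim.* Let $t=t_i$ and $X=X_i$. Condition (M1) holds because $c(\lfloor i/2\rfloor)=0$. Since $g(t)=0$, every vertex of $B$ with key above $t$ lies in a known block with $\mathrm{lo}\ge t$, and hence in $P_i^-$. For the same reason, known blocks with $\mathrm{mid}>t$ have $\mathrm{lo}\ge t$, and those with $\mathrm{mid}=t$ are flat. Now (1) gives (M2) and (M3) for both candidates.

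A known block with $\mathrm{mid}>t$ has a vertex with a neighbor in $A\setminus X$, so $H[P_i^-]$ is connected. A known block with $\mathrm{mid}=t$ has no neighbor in $A\setminus X$, which gives the second assertion.

Let $Q=P_i^-\cap B$. The co-components of $H[P_i^-]$ avoiding $v$ are the $A$-blocks in $P_i^-$ that are completely joined to $Q$. By (M3), the vertices of $A\setminus X$ have no other neighbors in $B$. So their keys are at most $|Q|$, and the blocks in question are those with $\mathrm{mid}=|Q|$.

The third assertion is clear for a parallel candidate $P_i^+$, since no candidate lies strictly between $P_i^-$ and $P_i^+$. Suppose $P_i^-$ is series. A smaller candidate contains fewer $A$-blocks, and these are selected by an upper threshold on $\mathrm{mid}$. It therefore misses all $A$-blocks of $P_i^-$ with the largest value of $\mathrm{mid}$, which are the loose pieces. $\lhd$

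For a degenerate candidate $P$, let $\mathrm{trim}(P)$ consist of its core and those loose pieces in which every vertex has label $\lambda(v)$. This is a module.

We let $\mathcal C_v$ consist of all uniform candidates of size at least two and at most one further set. Let $P$ be the smallest non-uniform candidate, if there is one. We add $\mathrm{trim}(P)$ if $P$ is degenerate and $\mathrm{trim}(P)$ is uniform and larger than the core. It then has the same type and core as $P$. By Claim 4.2, $\mathcal C_v$ is a chain.

**Claim 4.3.** *The chain $\mathcal C_v$ satisfies the first assertion of the lemma.*

*Proof of the claim.* First consider any module $M=\{v\}\cup(A\setminus X)\cup Q$ in which $Q$ is a union of known blocks and $j=|Q|\le\Delta$. Let $t=|X|$. By (M2) and (M3), keys are at least $j$ on $X$ and at most $j$ on $A\setminus X$. Together with (M1), this shows that $X$ is a top set, $c(j)=0$, and $X_{2j+1}\subseteq X\subseteq X_{2j}$. Likewise, keys are at least $t$ on $Q$ and at most $t$ on $B\setminus Q$, and (1) holds. Hence $f(t)=g(t)=0$. Also, $Q$ contains all known blocks with $\mathrm{mid}>t$ and none with $\mathrm{mid}<t$.

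Now let $M$ be as in the lemma, and put $F=X_{2j}\setminus X_{2j+1}$. Every vertex of $F$ has key $j$, and its neighborhood in $B$ contains $Q$ or is contained in $Q$. So this neighborhood equals $Q$. We distinguish two cases.

- *$M\cap F=\emptyset$.* Then $X=X_{2j}$, the index $2j$ is valid, and $P_{2j}^-\subseteq M\subseteq P_{2j}^+$. If $M=P_{2j}^-$, we are done. Otherwise put $P=P_{2j}^+$.
- *$M\cap F\ne\emptyset$.* Put $P=M\cup F$. This set satisfies (M1)–(M3) with $X_{2j+1}$ and $Q$. By the first paragraph applied to $P$, the index $2j+1$ is valid. Every vertex of $Q$ is adjacent to all of $X_{2j+1}\cup F$, so its key exceeds $t_{2j+1}$. Hence $P=P_{2j+1}^-$, and its loose pieces are the blocks in $F$.

In both cases $P$ is a degenerate candidate, and $M$ consists of its core and at least one loose piece. Suppose that $M$ misses a loose piece $K$ in which all labels equal $\lambda(v)$. Then the core together with $K$ is a uniform module overlapping $M$, which is impossible because $M$ is solid. Thus $M=\mathrm{trim}(P)$.

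If $P$ is uniform, then $M=P$. Otherwise $P$ is the smallest non-uniform candidate, because all smaller candidates lie in its core and hence in $M$. Either way, $M\in\mathcal C_v$. $\lhd$

Let $P$ now be the largest uniform candidate, and put $X=A\setminus P$. We set $\mathtt{path}_v$ if $P$ contains a block that is not flat, or if $f(t')>0$ for some $t'$ with $|X|<t'\le|A|$.

**Claim 4.4.** *The bit $\mathtt{path}_v$ satisfies the second assertion of the lemma.*

*Proof of the claim.* Suppose that the bit is not set and the chain has a member of prime type. This member is some $P_i^-\subseteq P$. It meets $A$, since it is connected and has at least two vertices. Let $a$ have the largest key in $A\setminus X_i$. Then $X_i\cup\{a\}$ is a top set and $f(t_i+1)=0$. All blocks in $P_i^-$ are flat, so all keys in $Q=P_i^-\cap B$ exceed $t_i$. By (1), $a$ is adjacent to all of $Q$. Its block is flat and so has $\mathrm{mid}=|Q|$. By Claim 4.2 the member is series, a contradiction.

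Suppose next that the bit is set. We find an induced $P_4$ in $H[P]$. Recall that a vertex adjacent to some but not all vertices of $P$ belongs to $P$.

- If a $B$-block in $P$ is not flat, it has adjacent vertices $b,b'$ with $\kappa(b)>\kappa(b')$. Some $a\in A\cap P$ is adjacent to $b$ and not to $b'$. The path is $v,a,b,b'$.
- If an $A$-block in $P$ is not flat, it has non-adjacent vertices $a,a'$ with $\kappa(a)>\kappa(a')$. Some $b\in B\cap P$ is adjacent to $a$ and not to $a'$. The path is $b,a,v,a'$.
- If $f(t')>0$, take a top set $X'\supseteq X$ of size $t'$. As (1) fails, some $b\in B$ has a neighbor $a'\in A\setminus X'$ and a non-neighbor $a\in X'$. By (M3) and (M2), both $b$ and $a$ lie in $P$. Since $\kappa(a)\ge\kappa(a')$, some $b'\in B\cap P$ is adjacent to $a$ and not to $a'$. If $bb'$ is an edge, the path is $v,a,b',b$. If $aa'$ is a non-edge, it is $b',a,v,a'$. Otherwise it is $b',a,a',b$. $\lhd$

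The data structure stores:

- the set $A$, all positive keys, and the numbers $|\{a\in A:\kappa(a)>j\}|$;
- a component structure with $\Delta$ vertex slots for the complement of $H[A]$, with keys and labels as attributes;
- the tables $f,g,c,e$ and the array $(t_i)$;
- two search trees, holding the records of the $A$-blocks and of the known blocks.

The search trees are ordered by $\mathrm{mid}$, then by smallest label, largest label and smallest vertex. Each subtree stores the total size of its blocks, their extreme labels, and the number of blocks that are not flat.

**Initialization.** The set $A$ is empty and all tables are zero. This takes time $\widetilde O(\Delta)$.

**Update.** We split an update into *elementary steps*. Such a step changes one key by $1$, adds a vertex of key $0$ to $A$ or removes it, or adds or removes one record. When an edge $vy$ is toggled, $y$ changes sides. We lower its key to $0$, move it, raise its key to the new value, adjust the keys of its neighbors, and update at most $\Delta$ edges of the complement of $H[A]$. This gives $O(\Delta)$ elementary steps. Every other update gives $O(1)$.

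Each elementary step adds constants to $O(1)$ intervals of $f,g,c$ and modifies $O(1)$ of the values $t_i$:

- Raising a key in $B$ from $r$ to $r+1$ adds $1$ to $f(t)$ for $t>r$, and adds $1$ to $g(r)$.
- Raising a key in $A$ from $r$ to $r+1$ subtracts $1$ from $f(t)$ for all $t$ exceeding the previous number of keys above $r$ in $A$. It also adds $1$ to $t_{2r}$ and $t_{2r+1}$.
- Adding the record of a known block $K$ subtracts $|K|$ from $g(t)$ for $t<\mathrm{lo}(K)$, and subtracts $|K|-\mathrm{cnt}(K)$ from $g(\mathrm{lo}(K))$.
- Adding the record of an $A$-block $K$ adds $1$ to $c(j)$ for $\mathrm{lo}(K)<j<\mathrm{hi}(K)$. It adds $\mathrm{cnt}(K)$ to $t_{2\,\mathrm{lo}(K)}$, and also to $t_{2\,\mathrm{lo}(K)+1}$ if $K$ is not flat.

The reverse steps have the opposite effects, and moving a vertex of key $0$ has no effect of its own.

We update $e$ in two stages. First we apply all interval additions using the old values $t_i$. These are monotone, so an interval of arguments $t$ corresponds to an interval of indices $i$, which we find by binary search. Then we install the new values $t_i$ and recompute $e(i)$ at the modified indices. Finally we recompute $\mathtt{path}_v$, as explained next.

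**Queries.** Apart from $v$, a candidate consists of one interval of each search tree. By Claim 4.2, the core and the trimmed version of a degenerate candidate also consist of $O(1)$ intervals. So for each of these sets we can compute in time $\widetilde O(1)$ its size, whether it is uniform, and whether all its blocks are flat. Claim 4.2 also gives the type of a candidate. We test membership by locating the block of the vertex, and we list a set block by block.

Both $P_i^-$ and $P_i^+$ grow with the valid index $i$, and the valid indices are the zeros of $e$. Consider a property that is preserved under taking supersets and can be tested in time $\widetilde O(1)$. Binary search finds the smallest candidate with the property and the largest candidate without it.

Applying this to the property of being non-uniform locates the end of the chain and the largest uniform candidate. With one interval maximum of $f$, this gives $\mathtt{path}_v$. Applying it to the property of containing $u$ and having size at least $r$, and checking the trimmed member separately, shows that the chain is searchable. ∎

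## 5 Sharing components among the pivots

We now choose the pivots and supply their known blocks.

**Lemma 5.1.** *There is a randomized data structure $\mathsf{Cover}[n,\Delta]$ that runs on $H$ and maintains a collection of searchable chains. Each vertex is assigned at most two chains, which can be found in time $\widetilde O(1)$. The data structure also maintains two bits:*

- *$\mathtt{proper}$ is set if and only if some chain has a member other than $V$;*
- *$\mathtt{path}$ is set if some chain has a member of prime type, and only if some uniform module contains an induced $P_4$.*

*Say that a module $M$ is* caught *if, for every $u\in M$, it belongs to a chain assigned to $u$. For every fixed sequence of changes, the initialization and the first $T$ changes take expected time $\widetilde O(n+T)$. At any fixed moment, each solid module $M$ with $2\le|M|\le\Delta$ is caught with probability at least $|M|/(8\Delta)$.*

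*Proof.* Put every vertex into the set $Z$ of pivots independently with probability $q=1/(4\Delta)$, and let $R=V\setminus N_H[Z]$.

A vertex $b\in R$ with a neighbor outside $R$ receives a *tag*. Let $x$ be its smallest neighbor outside $R$. Then $x\notin Z$, so $x$ has a neighbor in $Z$. Let $v$ be the smallest one. The tag of $b$ is $v$ if $N_H(b)\setminus R\subseteq N_H(v)$, and $\bot$ otherwise. To test this inclusion it suffices to compare $|N_H(b)\setminus R|$ with the key of $b$ in $\mathsf{Pivot}[v]$, because $N_H(v)$ is disjoint from $R$.

A component $K$ of $H[R]$ is *known to $v$* if it has a tagged vertex and all its tags equal $v$. In that case all neighbors of $K$ outside $K$ lie in $N_H(v)$. Hence $K$ is a component of $H-N_H[v]$, and the key of every $b\in K$ equals $|N_H(b)\setminus R|$. In particular, the record of $K$ can be computed without reference to $v$.

The data structure stores:

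- $\mathsf{Pivot}[v]$ for every $v\in Z$, supplied with the components known to $v$;
- the sets $N_H(u)\cap Z$ and $N_H(u)\setminus R$ for every vertex $u$;
- a component structure for $H[R]$, with tags, labels and the numbers $|N_H(b)\setminus R|$ as attributes;
- a component structure for $H$, with labels as attributes;
- for every label, the set of uniform components of $H$ with that label, and their total size.

If a label has at least two uniform components, we call their union a *group*. It is a uniform parallel module, and it forms a searchable chain by itself.

The collection consists of the groups and the chains $\mathcal C_v$. A vertex $u$ is assigned the group of its label, if that exists, and at most one chain $\mathcal C_v$. We take $v=u$ if $u\in Z$, and the smallest pivot adjacent to $u$ if $u\in N_H[Z]\setminus Z$. If $u\in R$, we take the pivot to which its component is known, if any.

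The bit $\mathtt{path}$ is the disjunction of the bits $\mathtt{path}_v$. Both bits are kept by counters, which we adjust whenever a chain is updated.

**Initialization.** The expected number of pivots is $n/(4\Delta)$, so this takes expected time $\widetilde O(n)$.

**Update.** Suppose an edge $xy$ is toggled. We pass this change to all pivots in $N_H[x]\cup N_H[y]$. Then we update the tags and the component structures, and pass every replaced record to its pivot or group, if it has one. Since $H$ does not depend on $Z$, the expected number of pivots adjacent to $x$ or $y$ is $O(1)$.

If $x,y\notin Z$, then $R$ and the sets $N_H(u)\cap Z$ stay the same, and only the attributes of $x$ and $y$ can change. So $O(1)$ records are replaced.

With probability at most $2q$, one of the endpoints is a pivot. Then only $x$ and $y$ can enter or leave $R$ or change their adjacent pivots, and attributes can change only in $N_H[x]\cup N_H[y]$. This causes $O(\Delta)$ updates of the component structures. Together with the work in $\mathsf{Pivot}[x]$ or $\mathsf{Pivot}[y]$, the amortized cost is $\widetilde O(\Delta)$. The expected amortized cost of an edge change is therefore $\widetilde O(1)$.

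A change of the label of $x$ affects $O(1)$ records in the two shared component structures, and the pivots in $N_H[x]$. Its expected cost is also $\widetilde O(1)$.

**Catching a module.** Let $M$ be solid with $2\le|M|\le\Delta$, and let $X$ be the set of its neighbors outside $M$.

Suppose first that $X=\emptyset$ and $H[M]$ is disconnected. Then $M$ is a union of at least two components of a group. If the group had a further component, its union with one component of $M$ would be a uniform module overlapping $M$. So $M$ is the group, and it is caught.

Otherwise, define a set $U$ as follows. If $X=\emptyset$, put $U=M$. If not, let $x_0=\min X$ and put $U=X\cup N_H(x_0)$. In both cases $M\cup X\subseteq U$ and $|U|\le2\Delta$. With probability
$$|M|\,q\,(1-q)^{|U|-1}\ \ge\ \frac{|M|}{8\Delta},$$
the set $U$ contains exactly one pivot $v$, and this pivot lies in $M$. Assume that this happens.

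All neighbors of vertices of $M$ lie in $U$. Hence $M\cap R$ equals $Q=M\setminus N_H[v]$. Every neighbor of a vertex $b\in Q$ lies in $Q$ or in $N_H(v)$. Thus the components of $H[Q]$ are components of $H[R]$, and $N_H(b)\setminus R\subseteq N_H(v)$.

The vertex $b$ is adjacent to all of $X$. So its smallest neighbor outside $R$, if there is one, is $x_0$ or belongs to $M$. In both cases the only pivot adjacent to that neighbor is $v$. Therefore all tags in $Q$ equal $v$. Each component of $H[Q]$ has a tagged vertex, because $X\neq\emptyset$ or $H[M]$ is connected.

It follows that $Q$ is a union of blocks known to $v$, and Lemma 4.1 gives $M\in\mathcal C_v$. Every vertex of $M$ is assigned this chain, so $M$ is caught. ∎

## 6 Assembling the tree

*Proof of Theorem 1.1.* First consider a fixed sequence of at most $n^d$ operations.

For every power of two $s\le n$, we run $864\ell^2$ independent *instances*. An instance consists of $\mathsf{Sparse}[n,s]$ and of $\mathsf{Cover}[n,36s\ell]$ running on its graph $H$. The two use independent randomness, so Lemma 5.1 applies after conditioning on the choices made by $\mathsf{Sparse}$.

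Call the run *successful* if no instance has a fault and, at every moment, every strong module of $G$ of size at least two is caught by some instance.

**Claim 6.1.** *The run is successful with probability $1-n^{d+O(1)}2^{-\ell}$.*

*Proof of the claim.* Fix a moment and a strong module $M$ with $|M|\ge2$, and choose $s$ with $s\le|M|<2s$. In an instance with parameter $s$, with probability at least $1/3$ there is no fault and $M$ is a uniform module of $H$. Then $M$ is solid, since every uniform module of $H$ is a module of $G$. Given this, $M$ is caught with probability at least $s/(8\cdot36s\ell)$.

So each such instance catches $M$ with probability at least $1/(864\ell)$, and all of them fail with probability at most $e^{-\ell}$. A union bound over the moments, the fewer than $n$ such modules at each moment, and the faults finishes the proof. $\lhd$

**Update.** We pass the update to all instances. By Lemmas 3.1 and 5.1, the time for the initialization and the first $T$ updates, counted as zero in unsuccessful runs, has expectation $\widetilde O(n+T)$.

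**Queries.** Assume that the run is successful. Every member of every chain is a module of $G$. Its type in $G$ is its type in $H$, with series and parallel swapped if its sign is $-$.

For $2\le r\le n$, let $\mathrm{next}(u,r)$ be a smallest member that contains $u$ and has size at least $r$, over all chains assigned to $u$ in all instances. There are $\widetilde O(1)$ such chains, so it can be found in time $\widetilde O(1)$.

We have $\mathrm{anc}(u,1)=\{u\}$. For $r\ge2$, start with $P=\mathrm{next}(u,r)$. While $P$ is degenerate, $P\ne V$, and $\mathrm{next}(u,|P|+1)$ has the same type as $P$, replace $P$ by that member.

**Claim 6.2.** *This loop stops after $\widetilde O(1)$ iterations with $P=\mathrm{anc}(u,r)$.*

*Proof of the claim.* Let $W=\mathrm{anc}(u,r)$. Consider a module $P\ni u$ with $r\le|P|\le|W|$. Since $W$ is strong, $P\subseteq W$. By the definition of $W$, it is the smallest strong module containing $P$. So by Fact 2.1 either $P=W$, or $W$ is degenerate and $P$ is a union of at least two of its children and has its type.

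The module $W$ is caught. Hence the loop starts with a module as above, and as long as $P\ne W$ it proceeds to a larger module as above. So it reaches $W$.

Suppose that $W$ is degenerate and $W\ne V$. The same argument, with $|W|+1$ in place of $r$, shows that $\mathrm{next}(u,|W|+1)$ has the type of the parent of $W$. This differs from the type of $W$. So the loop stops at $W$ in every case.

If more than one set is visited, then each visited set has at least two pieces, and these are children of $W$. By $(*)$, no two visited sets belong to the same chain. This bounds the number of iterations. $\lhd$

The claim implements $\mathtt{node}$, $\mathtt{contains}$ and, after sorting, $\mathtt{list}$. For $\mathtt{lca}(u,w)$ we find the least $r$ with $w\in\mathrm{anc}(u,r)$ by binary search, and return the size of that node.

By Fact 2.1, $G$ is prime if and only if $V$ is of prime type and no strong module has size between $2$ and $n-1$. All strong modules of size at least two are caught, and all chain members are modules. So $G$ is prime exactly when $V$ is of prime type and no bit $\mathtt{proper}$ is set.

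If $G$ is not a cograph, then by Fact 2.2 it has a strong module of prime type. This module is caught, so some bit $\mathtt{path}$ is set. Conversely, if such a bit is set, then $H[M]=G^\sigma[M]$ contains an induced $P_4$ for some uniform module $M$, and hence so does $G$. This implements $\mathtt{isCograph}$.

**Probability and adaptivity.** Let $\tau_T=\widetilde O(n+T+S)$ bound the expected time up to the $T$-th operation, counted as zero in unsuccessful runs. By Markov's inequality and Claim 6.1, a run finishes this operation within time $4\tau_T$ with probability at least $1/2$.

We execute $\ell$ independent runs in round-robin fashion, one machine step at a time. Each run works through the queue of operations issued so far. As soon as one run finishes the current operation, we return its answer and suspend all runs. The total time up to the $T$-th operation is $O(\ell)$ times that of the fastest run. It is therefore $O(\ell\tau_T)$, except with probability $2^{-\ell}$. For large enough $\gamma$, a union bound shows that with probability at least $1-n^{-d}$ all runs are successful and the time bound holds for every $T$.

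Finally, suppose that the operations depend on earlier answers. Fix the user's randomness and consider the sequence produced when all answers are correct. Every query has a unique correct answer, so this sequence does not depend on our random choices. Whenever the data structure is correct on it, the actual interaction follows it. The same guarantees therefore hold. ∎

## 7 Conclusions

We have shown that the modular decomposition of an arbitrary graph can be maintained in polylogarithmic amortized time. We made no attempt to optimize the exponent. Two questions remain.

- Our queries move from a node to its parent, or to the child containing a given vertex. Listing all children of a node $M$ takes time $\widetilde O(|M|)$. Can they be listed in polylogarithmic time per child?
- Can the data structure be made deterministic? Besides hashing, we use randomness to ensure that updates rarely touch a sampled vertex. We do not see a deterministic substitute for this.

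It would also be interesting to extend Theorem 1.1 to directed graphs and to the split decomposition.
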